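# Ground States and Stability of Periodic Waves of the N-Component Zakharov–Yajima–Oikawa System

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Zakharov–Yajima–Oikawa system with $N$ short waves is studied on a ring, with arbitrary Floquet multipliers and an optional cubic term. For each admissible positive speed and each choice of masses, the ground states are shown to form one finite-gap isospectral torus of travelling waves, up to unitary symmetry. This torus is characterized by finitely many explicit spectral conditions and is orbitally stable in the energy space. The stable waves include the bright-type elliptic solutions previously obtained by Madelung's method, as well as waves of genus $N$. The main step is a convexity property of Hill's operator: every sum of lowest Floquet eigenvalues is convex in the KdV actions, strictly so on finite-gap potentials.

## 1. Introduction

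Short waves couple strongly to a long wave when their group velocity matches its phase velocity. This resonance appears in (i) Langmuir waves in a plasma [2, 3]; (ii) short and long water waves [4]; (iii) bright optical pulses carried on a dark background [5]. Its standard model is the Zakharov–Yajima–Oikawa (ZYO) system.

Visinescu, Grecu, Fedele and De Nicola [1] derived the two-component system and used Madelung's fluid variables to find solutions whose densities are affine in $\mathrm{sn}^2$. Multicomponent solitons were later constructed in [6, 7]. The profile equations are those of the Manakov system. Their finite-gap solutions are known [8], and their decaying solutions have recently been classified for every $N$ [9].

Less is known about the stability of the periodic waves. For one short wave, Angulo, Corcho and Hakkaev [10] proved orbital stability of dnoidal waves in part of the parameter range. Hakkaev, Stanislavova and Stefanov [11] proved spectral stability of the whole dnoidal family. Gustafson, Le Coz and Tsai [12] identified the elliptic waves of the scalar cubic Schrödinger equation as energy minimizers, and two-component waves with proportional profiles were treated in [13]. These works use explicit elliptic profiles and Lamé spectra, which are not available for a general $N$-component wave.

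Here the ground-state problem is solved for all $N$, all masses and all multipliers. We prove that the ground states form a single isospectral torus, determine exactly which travelling waves belong to it, and prove its nonlinear stability. To our knowledge these results are new for $N\ge2$. They also cover a cubic nonlinearity, an extension of the kind suggested at the end of [1].

Several ideas are borrowed. Extremals of eigenvalue sums with an elastic term are known to be finite-gap from work on the Peierls problem [14, 15]; see also [16]. The deformation of the spectrum used below is the isoperiodic deformation of Grinevich and Schmidt [17]. Counting zeros of normalized differentials in the gaps is a classical device [15, 18]. Convexity in the actions has been studied for the KdV Hamiltonian [19, 20, 21], and the passage from minimizers to stability follows Cazenave and Lions [22]. The new ingredient is the convexity of the eigenvalue sums.

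Section 2 sets up the equations. In Section 3 the Madelung densities yield a gap equation for every travelling wave. Convexity is proved in Section 4, and the ground states and their stability are obtained in Section 5. Explicit families are discussed in Section 6, and Section 7 contains concluding remarks.

## 2. Basic equations and conserved quantities

### 2.1. The system on a ring

For $\psi=(\psi_1,\dots,\psi_N)$ complex and $q$ real, consider

$$i\psi_t+\psi_{xx}=(q+\sigma\rho)\psi,\qquad q_t=\rho_x,\qquad \rho=\sum_j|\psi_j|^2 ,\tag{1}$$

where $\sigma\in\mathbb R$. For $N=2$ and $\sigma=0$ this is the system of [1, Section 3], after rescaling time by 2 and putting $q=2\beta a$, $\psi=2\sqrt{\beta\gamma}\,\Psi$. We scale the period to one and impose

$$q(x+1)=q(x),\qquad \psi_j(x+1)=z_j\psi_j(x),\qquad |z_j|=1 .$$

The energy space $X$ consists of such pairs with $q\in L^2_{\rm loc}$ and $\psi\in H^1_{\rm loc}$. Norms and unmarked integrals are taken over $[0,1]$. A *solution* is a distributional solution that is weakly continuous and locally bounded in $X$.

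Define

$$\mathcal H=\int\Big(|\psi_x|^2+q\rho+\frac\sigma2\rho^2\Big),\qquad \mathcal P=\int\Big(\frac{q^2}2-\operatorname{Im}(\bar\psi\cdot\psi_x)\Big),\qquad \bar\rho=\int\rho .$$

The Gram matrix $G$ has entries $G_{jk}=\int\psi_j\bar\psi_k$ if $z_j=z_k$, and $G_{jk}=0$ otherwise. Unitary mixing of components with equal multipliers is a symmetry of (1), and it can be used to diagonalize $G$. A constant in $q$ can be absorbed in the phase of $\psi$.

Throughout we fix a speed $v$ and write

$$v>0,\quad \sigma v<1,\qquad c=\frac{v}{1-\sigma v},\qquad \varphi=e^{-ivx/2}\psi,\qquad e^{i\theta_j}=z_je^{-iv/2}.$$

The Lyapunov functional is

$$\Lambda=\mathcal H+v\mathcal P+\frac{v^2}4\bar\rho=\int\Big(|\varphi_x|^2+q\rho+\frac\sigma2\rho^2+\frac v2q^2\Big).\tag{2}$$

Since $\int\rho^2\le\bar\rho\,(\bar\rho+2\bar\rho^{1/2}\|\varphi_x\|)$, we have

$$\Lambda\ge\tfrac12\|\varphi_x\|^2+\tfrac v4\|q\|^2-C(\bar\rho).\tag{3}$$

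We first check that solutions exist and obey the conservation laws. Let $\Pi_\ell$ project the $j$th component onto the modes $e^{i(\arg z_j+2\pi n)x}$ with $|n|\le\ell$. The Galerkin equation

$$i\psi^\ell_t+\psi^\ell_{xx}=\Pi_\ell\big((q+\sigma\rho^\ell)\psi^\ell\big)$$

conserves $G$ and satisfies

$$\frac{d}{dt}\mathcal H(q,\psi^\ell)=\int q_t\rho^\ell,\qquad \frac d{dt}\operatorname{Im}\int\bar\psi^\ell\cdot\psi^\ell_x=\int q\rho^\ell_x .\tag{4}$$

Couple it to $q_t=\rho^\ell_x$. Then $\mathcal H$ and $\mathcal P$ are conserved, so (3) bounds the approximations in $X$, and their time derivatives are bounded in $L^2\times H^{-1}$. A subsequence converges weakly in $X$ at each time, with $\psi^\ell$ converging locally uniformly. The limit is a global solution.

Now let $(q,\psi)$ be any solution. Then $q$ is locally Lipschitz in time with values in $L^2$. Keep this $q$ fixed and solve the Galerkin equation from $\Pi_\ell\psi(t_0)$. By (4) and Gronwall's inequality, $\psi^\ell$ is bounded in $H^1$ on compact time intervals.

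For fixed $q$, the Schrödinger equation in (1) has at most one such solution with given data. Indeed, the real potential $q$ drops out of the $L^2$ estimate for a difference, and the cubic term is Lipschitz on bounded functions. Hence $\psi^\ell\to\psi$ locally uniformly and weakly in $H^1$.

Passing to the limit shows that $G$ and $\mathcal P$ are conserved. It also gives $\mathcal H(t)\le\mathcal H(t_0)$, because $\int q_t\rho=\int\rho_x\rho=0$. Exchanging $t$ and $t_0$ gives equality. We have proved:

**Lemma 1.** *Every datum in $X$ has a global solution. Every solution conserves $\int q$, $G$, $\mathcal H$ and $\mathcal P$.*

Uniqueness for the coupled system will not be needed.

### 2.2. Hill's operator

Let $L^2_0$ be the space of real 1-periodic $L^2$ functions of mean zero. For $Q\in L_0^2$, let $\Delta(\lambda)$ be the discriminant of $L_Q=-d^2/dx^2+Q$. We use three groups of standard facts [23, 24, 25].

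**(H1) Spectrum.** The function $\Delta$ is entire of order $1/2$ in $\lambda$ and analytic in $Q$. The bands $[\lambda_{i-1}^+,\lambda_i^-]$, $i\ge1$, have positive length. They are separated by the gaps $g_n=(\lambda_n^-,\lambda_n^+)$, $n\ge1$, and we put $g_0=(-\infty,\lambda_0^+)$. A gap is called open if it is nonempty, and closed otherwise.

The zeros $\nu_n$ of $\Delta'$ are simple. There is one in each $[\lambda_n^-,\lambda_n^+]$, and it is interior if the gap is open.

The eigenvalues $\lambda_1(\theta)\le\lambda_2(\theta)\le\cdots$ with multiplier $e^{i\theta}$ are the roots of $\Delta=2\cos\theta$, and $\lambda_i(\theta)$ lies in the $i$th band. All these quantities depend continuously on $(\theta,Q)$, and $\lambda_i(\theta)\sim\pi^2i^2$ locally uniformly. Hadamard's factorization gives

$$\frac{\Delta'(\lambda)}{\Delta(\lambda)-2\cos\theta}=\sum_{i\ge1}\frac1{\lambda-\lambda_i(\theta)},\qquad \frac{\Delta''(\lambda)}{\Delta'(\lambda)}=\sum_{n\ge1}\frac1{\lambda-\nu_n}.\tag{5}$$

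**(H2) Actions** [25]. Put $\gamma=\operatorname{arccosh}(|\Delta|/2)$ on the gaps, and

$$I_n=\frac2\pi\int_{g_n}\gamma\,d\lambda .$$

There is a real-analytic diffeomorphism $\Phi:Q\mapsto(x_n,y_n)_{n\ge1}$ from $L^2_0$ onto $\{\sum n(x_n^2+y_n^2)<\infty\}$, with $x_n^2+y_n^2=2I_n$. Two potentials have the same discriminant exactly when they have the same actions. An isospectral set is therefore a torus with one circle for each open gap. Moreover,

$$\frac12\int Q^2=\sum_n2\pi nI_n.\tag{6}$$

**(H3) Quasi-momentum.** Suppose that the set $O$ of indices $n\ge 1$ of open gaps is finite. There is a branch $p$ of $\arccos(\Delta/2)$ that is holomorphic off the closures of the $g_n$, $n\in O\cup\{0\}$, and real on the bands. It satisfies $p(\lambda\pm i0)=\pi n\pm i\gamma(\lambda)$ on these gaps, and

$$p'=\frac{D}{2\sqrt R},\qquad D=\prod_{n\in O}(\lambda-\nu_n),\qquad R=(\lambda-\lambda_0^+)\prod_{n\in O}(\lambda-\lambda_n^-)(\lambda-\lambda_n^+).$$

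In particular, $\gamma'/D$ has constant sign on each of these gaps. The function $p^2$ is holomorphic across $\overline{g_0}$, and $p^2=\lambda+O(1/\lambda)$ at infinity.

## 3. Madelung fluid description

A *travelling wave* of speed $v$ is a solution of the form

$$q=\frac cv\,Q(x-vt),\qquad \psi_j=e^{i(vx/2-\omega_jt)}\varphi_j(x-vt),\qquad \omega_j=E_j+\frac{v^2}4+\sigma\bar\rho,\tag{7}$$

with $Q\in L^2_0$. Substitution in (1) gives

$$L_Q\varphi_j=E_j\varphi_j,\qquad \varphi_j(x+1)=e^{i\theta_j}\varphi_j(x),\qquad cQ=\bar\rho-\rho.\tag{8}$$

The profiles are smooth by bootstrapping. We call $E_j$ the *level* and $m_j=\int|\varphi_j|^2$ the *mass* of the $j$th component. Components with equal multipliers and different levels are orthogonal, so we may assume $G=\operatorname{diag}(m_j)$.

As in [1], we work with the densities $\rho_j=|\varphi_j|^2$. Any product of two solutions of $L_Qf=\lambda f$ solves

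$$u'''=4(Q-\lambda)u'+2Q'u.\tag{9}$$

Thus $\rho_j$ solves (9) with $\lambda=E_j$, which is the stationary Madelung equation. No ansatz for $\rho_j$ is needed. Form instead

$$u(x,\lambda)=2c+\sum_j\frac{\rho_j(x)}{E_j-\lambda}.$$

Then $u'''-4(Q-\lambda)u'-2Q'u=-4cQ'-4\rho'=0$, so $u$ is a periodic solution of (9).

Let gap $n$ be open. For $\lambda\in g_n$ there are Floquet solutions $f_\pm$ with real multipliers $\zeta^{\pm1}$, $|\zeta|\ne1$. The products $f_+^2$, $f_+f_-$, $f_-^2$ span the solutions of (9), so the periodic solutions are the multiples of $f_+f_-$.

Integrating the derivative of the Wronskian of $f_-$ and $\partial_\lambda f_+$ over a period shows that $\int f_+f_-$ is a multiple of $\zeta'(\lambda)$. This derivative vanishes at $\nu_n$. Hence

$$\text{at }\lambda=\nu_n\text{, every periodic solution of (9) has mean zero.}\tag{10}$$

Applying (10) to $u$ gives the following.

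**Lemma 2.** *Every nonzero travelling wave satisfies the gap equation*

$$\sum_j\frac{m_j}{\nu_n-E_j}=2c\qquad\text{for each open gap }n.\tag{11}$$

*In particular, at most $N$ gaps are open.*

## 4. Convexity of the eigenvalue sums

By (H2), the sum

$$S_M(\theta)=\lambda_1(\theta)+\dots+\lambda_M(\theta)$$

is a function of the actions. We compute its second derivative along a segment in action space.

### 4.1. Three identities

Fix a potential with a finite nonempty set $O$ of open gaps. Let $\mathcal R$ be the space of real rational functions $u$ that vanish at infinity, have poles only at the $\nu_n$, $n\in O$, of order at most three, and satisfy

$$\operatorname{res}_{\nu_n}u\Delta'=0\qquad(n\in O).$$

It contains $u_n=1/(\lambda-\nu_n)$.

Let $h$ be holomorphic near $\Delta(\nu_n)$. Then $h(\Delta)$ has zero derivative at $\nu_n$, while $u\Delta'$ has at most a double pole there. Therefore

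$$\operatorname{res}_{\nu_n}u\,h(\Delta)\Delta'=0.\tag{12}$$

Let $\Gamma_n$ be a small counterclockwise contour around $\overline{g_n}$, and define the real numbers

$$\mathcal A_n(u)=\frac1{\pi i}\oint_{\Gamma_n}up'\,d\lambda .$$

If $u$ has at most a simple pole at $\nu_n$, shrinking the contour gives $\mathcal A_n(u)=-\frac2\pi\int_{g_n}u\gamma'\,d\lambda$.

Every $u\in\mathcal R$ satisfies

$$\sum_{i\ge1}u(\lambda_i(\theta))=0,\tag{13}$$

$$\lim_{\lambda\to\infty}\lambda u(\lambda)=\sum_{n\in O}\pi n\,\mathcal A_n(u),\tag{14}$$

$$\sum_{n\in O}\mathcal A_n(u)=\frac2\pi\int_{g_0}u\gamma'\,d\lambda.\tag{15}$$

To prove (13), write $u(z)=-\sum_n\operatorname{res}_{\lambda=\nu_n}u(\lambda)/(\lambda-z)$ and sum over $z=\lambda_i(\theta)$. By (5) the result is $-\sum_n\operatorname{res}_{\nu_n}u\Delta'/(\Delta-2\cos\theta)$, which vanishes by (12).

To prove (14), integrate $upp'$ over a large circle, obtaining $\pi i\lim\lambda u$. Deform the circle onto the $\Gamma_n$ and write

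$$pp'=\pi np'+\tfrac12\big((p-\pi n)^2\big)'.$$

Near $\overline{g_n}$ the function $(p-\pi n)^2=-\operatorname{arccosh}^2((-1)^n\Delta/2)$ is a holomorphic function of $\Delta$. So the second term contributes nothing, by (12).

Finally, (15) is Cauchy's theorem for $up'=O(|\lambda|^{-3/2})$ on the cut plane.

Put $B_{nm}=\mathcal A_n(u_m)$. Integration by parts and (14) give

$$B_{nm}=-\frac2\pi\int_{g_n}\frac{\gamma\,d\lambda}{(\lambda-\nu_m)^2}<0\quad(n\ne m),\qquad \pi mB_{mm}=1+\sum_{n\ne m}\pi n|B_{nm}|.\tag{16}$$

Consequently, for every real vector $r$,

$$\sum_m|r_m|\le\sum_n\pi n\,|(Br)_n|.\tag{17}$$

In particular, $B$ is invertible.

### 4.2. First variation

Let $I^0\ne I^1$ be finitely supported action sequences, and let $O$ be the union of their supports. Put

$$J=I^1-I^0,\qquad I(s)=I^0+sJ,\qquad Q(s)=\Phi^{-1}\big(\sqrt{2I(s)},0\big).$$

The curve $Q(s)$ is continuous on $[0,1]$ and analytic on $(0,1)$. For $0<s<1$ its open gaps are exactly those in $O$. Their endpoints, $\lambda_0^+$ and the $\nu_n$ are simple zeros of analytic functions, so they and $p$ depend analytically on $s$.

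Define

$$V=-\frac{\Delta_s}{\Delta_\lambda}=-\frac{p_s}{p_\lambda}.$$

At a closed gap, $\Delta(\nu_n(s),s)=\pm2$ identically. Hence $\Delta_s(\nu_n)=0$, and $V$ has no pole there. At infinity, $V=-(p^2)_s/(p^2)_\lambda=O(1/\lambda)$ by (H3). Therefore

$$V=\sum_{n\in O}\frac{r_n(s)}{\lambda-\nu_n(s)}.$$

Differentiating $I_n=-\frac1{\pi i}\oint_{\Gamma_n}p\,d\lambda$, and then using (6) and (14), we obtain

$$J=Br,\qquad \frac d{ds}\,\frac12\int Q^2=2\sum_{n\in O}r_n.\tag{18}$$

In particular, $r\neq0$.

For $\theta\notin\pi\mathbb Z$, implicit differentiation of $\Delta=2\cos\theta$ gives

$$\frac{d\lambda_i(\theta)}{ds}=V(\lambda_i(\theta)).\tag{19}$$

The poles of $V$ stay off the bands. The integrated form of (19) therefore extends by continuity to every $\theta$.

### 4.3. Second variation

By (19), $d^2\lambda_i/ds^2=W(\lambda_i)$, where $W=V_s+VV_\lambda$. This is a rational function vanishing at infinity, with leading term $-r_n^2u_n^3$ at $\nu_n$. Direct differentiation gives

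$$W\Delta_\lambda=-\Delta_{ss}+\partial_\lambda\frac{\Delta_s^2}{\Delta_\lambda},\qquad Wp_\lambda=-p_{ss}+\partial_\lambda\frac{p_s^2}{p_\lambda}.$$

The first identity shows that $W\in\mathcal R$. The second shows that

$$\mathcal A_n(W)=\frac{d^2I_n}{ds^2}=0\qquad(n\in O).$$

For each $n\in O$ we construct a function

$$W_n=-u_n^3+\eta u_n^2+\sum_{m\in O}\xi_mu_m\in\mathcal R,\qquad \mathcal A_m(W_n)=0\quad(m\in O).$$

The residue condition fixes $\eta$, since $\Delta''(\nu_n)\ne0$. The invertibility of $B$ then fixes the $\xi_m$.

The difference $W-\sum r_n^2W_n$ lies in $\mathcal R$ and has at most double poles. The residue condition forces these poles to be simple. All its periods $\mathcal A_m$ vanish, so it is zero because $B$ is invertible. Thus

$$W=\sum_{n\in O}r_n^2W_n.\tag{20}$$

It remains to find the sign of $W_n$. By (14), $W_n=O(\lambda^{-2})$, so

$$W_n=\frac{P_n}{(\lambda-\nu_n)^2D},\qquad \deg P_n\le|O|.$$

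The vanishing of the periods, together with (15), gives

$$\int_{g_m}\frac{P_n}{(\lambda-\nu_n)^2}\,\frac{\gamma'}{D}\,d\lambda=0\qquad\text{for } m\in(O\setminus\{n\})\cup\{0\}.$$

Hence $P_n$ has a zero $\mu_m$ in each of these $|O|$ gaps, and it has no other zeros. Therefore

$$W_n=C_n\,\frac{\lambda-\mu_0}{(\lambda-\nu_n)^3}\prod_{m\in O\setminus\{n\}}\frac{\lambda-\mu_m}{\lambda-\nu_m}.$$

The factor $\lambda-\mu_0$ and each factor of the product are positive on the bands and at $\nu_n$. Comparison with the leading term $-u_n^3$ gives $C_n<0$. It follows that

$$W_n(\lambda_i(\theta))>0\quad(i\le n),\qquad W_n(\lambda_i(\theta))<0\quad(i>n).$$

By (13) this sequence has sum zero, so all its partial sums are strictly positive. Now (20) yields

$$\frac{d^2S_M}{ds^2}=\sum_{n\in O}r_n^2\sum_{i\le M}W_n(\lambda_i(\theta))>0 .$$

General action sequences are limits of their truncations, so we have proved:

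**Theorem 1.** *For every $\theta\in\mathbb R$ and $M\ge1$, the sum $S_M(\theta)$ is a convex function of the actions on the cone $\{I\ge0:\sum nI_n<\infty\}$. It is strictly convex on every segment joining two distinct finitely supported sequences.*

## 5. Ground states and their stability

Fix masses $m_j\ge0$, not all zero. A *ground state* is a minimizer of $\Lambda$ on $X$ under the constraints

$$\int q=0,\qquad G=\operatorname{diag}(m_1,\dots,m_N).\tag{21}$$

Let $\Lambda_*$ be the infimum and $\mathcal G$ the set of ground states.

### 5.1. Reduction to a spectral problem

Consider a sequence in $X$ such that

$$\int q\to0,\qquad G\to\operatorname{diag}(m_j),\qquad \Lambda\to\Lambda_*.\tag{22}$$

It is bounded by (3). Along a subsequence it converges weakly in $X$, and $\psi$ converges uniformly. The limit satisfies (21), and the terms $\int q\rho$ and $\int\rho^2$ converge. By lower semicontinuity the limit is a ground state, and $\|\varphi_x\|$ and $\|q\|$ converge.

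Thus *every sequence satisfying (22) has a subsequence converging strongly to a point of $\mathcal G$.* In particular, $\mathcal G$ is nonempty and compact.

For $Q\in L_0^2$ put

$$\mathcal E(Q,\varphi)=\int\Big(|\varphi_x|^2+Q\rho+\frac c2Q^2\Big).$$

For fixed $\varphi$, its minimum is attained only at $cQ=\bar\rho-\rho$. Since $1/v-1/c=\sigma$, completing squares gives, for $\int q=0$,

$$\Lambda=\min_Q\mathcal E(Q,\varphi)+\frac v2\int\Big(q+\frac{\rho-\bar\rho}v\Big)^2+\frac\sigma2\bar\rho^{\,2}.\tag{23}$$

So the ground states are the pairs $(\frac cvQ,\,e^{ivx/2}\varphi)$ for which $(Q,\varphi)$ minimizes $\mathcal E$ at the prescribed Gram matrix.

Next we minimize over $\varphi$. Group the components into classes $\mathcal C$ with a common multiplier $e^{i\theta_{\mathcal C}}$. In each class, list the masses as $m_{\mathcal C,1}\ge m_{\mathcal C,2}\ge\cdots$, continued by zeros. Let $b_j$ be the position of component $j$ in its list, and put

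$$w_{\mathcal C,M}=m_{\mathcal C,M}-m_{\mathcal C,M+1}\ge0,\qquad d=\max\{b_j:m_j>0\}\le N,\qquad E_j(Q)=\lambda_{b_j}(\theta_j).$$

Ky Fan's principle [26] says that the energies of $M$ orthonormal functions add up to at least $S_M$. Equality holds exactly when their span is spanned by eigenfunctions for the $M$ lowest eigenvalues. Summation by parts therefore gives

$$\min_\varphi\mathcal E(Q,\varphi)=F(Q):=\sum_jm_jE_j(Q)+\frac c2\int Q^2=\sum_{\mathcal C,M}w_{\mathcal C,M}S_M(\theta_{\mathcal C})+\frac c2\int Q^2.\tag{24}$$

The minimum is attained at any $\varphi^Q$ whose components are eigenfunctions with levels $E_j(Q)$ and masses $m_j$, orthogonal within each class.

### 5.2. Uniqueness

If $Q$ minimizes $F$, then $(Q,\varphi^Q)$ minimizes $\mathcal E$ and so solves (8). By Lemma 2, $Q$ has finitely many open gaps.

The last term of (24) is linear in the actions, by (6). By Theorem 1, $F$ is strictly convex on the segment joining any two distinct finitely supported action sequences. All minimizers therefore have the same actions, and they form one isospectral torus $\mathcal T$.

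### 5.3. A criterion for minimality

Define

$$\chi_{n,M}(\theta)=\begin{cases}\displaystyle\sum_{i\le M}\frac1{\nu_n-\lambda_i(\theta)},&M\le n,\\[3mm] \displaystyle\sum_{i>M}\frac1{\lambda_i(\theta)-\nu_n},&M>n,\end{cases}\qquad \chi_n=\sum_{w_{\mathcal C,M}>0}w_{\mathcal C,M}\,\chi_{n,M}(\theta_{\mathcal C}).$$

By (H1), $\chi_n$ is a continuous function of $Q$ with values in $(0,\infty]$. Evaluating (5) at $\nu_n$ shows that

$$\chi_n=\sum_{m_j>0}\frac{m_j}{\nu_n-E_j}\tag{25}$$

whenever no occupied level equals $\nu_n$. This is always the case at an open gap. Formula (25) also holds, by definition, for $n\ge d$. Hence

$$\chi_n<\chi_d\qquad(n>d).\tag{26}$$

We claim that $Q\in\mathcal T$ if and only if

$$\chi_n(Q)\le2c\ \text{ for all }n\ge1,\quad\text{with equality at every open gap.}\tag{27}$$

Along a segment of Section 4.2, formulas (18), (19) and (25) give

$$\frac{dF}{ds}=\sum_{n\in O}r_n(s)\big(2c-\chi_n(s)\big).\tag{28}$$

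By (17), the $r_n(s)$ are bounded. Suppose that $n\in O$ is closed at $s=0$, so that $J_n>0$. By (16), as $s\to0$,

$$|B_{nm}|\le\frac{I_n(s)}{\operatorname{dist}(g_n,\nu_m)^2}\to0\qquad(m\ne n),$$

while $B_{nn}$ stays between positive constants. The equation $J=Br$ then shows that $r_n(s)$ stays between positive constants for small $s$.

Let $Q\in\mathcal T$. Equality at the open gaps is Lemma 2. If $\chi_n>2c$ at a closed gap, increase only $I_n$. In (28) the terms from the open gaps of $Q$ tend to zero, while the $n$th term stays negative and away from zero. Then $F$ decreases, which is impossible. This proves (27).

Conversely, assume (27). By (26), all gaps $n>d$ are closed. If $Q\notin\mathcal T$, join its actions to those of $\mathcal T$. Formula (28) gives $\liminf_{s\to0}dF/ds\ge0$. By strict convexity, $F$ is then larger on $\mathcal T$ than at $Q$, a contradiction. The claim follows.

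It remains to describe the minimizing $\varphi$ for $Q\in\mathcal T$. If $w_{\mathcal C,M}>0$, then $\lambda_M(\theta_{\mathcal C})<\lambda_{M+1}(\theta_{\mathcal C})$. Otherwise both would equal $\nu_M$, and $\chi_M$ would be infinite. The equality case of Ky Fan's principle therefore fixes the span of the first $M$ components of $\mathcal C$. So $\varphi$ is determined up to the group $\mathcal U$ of unitary matrices that mix only components with equal multipliers and equal masses.

Finally, a travelling wave satisfies the equalities in (27) by Lemma 2 as soon as its levels are the $E_j(Q)$. By (26), only the inequalities with $n\le d$ need checking. We collect the results.

**Theorem 2.** *Let $N\ge1$, $v>0$ and $\sigma v<1$. Fix any multipliers $z_j$ and any masses $m_j\ge0$, not all zero.*

*(a) Exactly one isospectral torus $\mathcal T\subset L_0^2$ satisfies (27). Its gaps $n>d$ are closed, so $\dim\mathcal T\le d\le N$.*

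*(b) The set of ground states is*

$$\mathcal G=\Big\{\Big(\frac cvQ,\ e^{ivx/2}U\varphi^Q\Big):\ Q\in\mathcal T,\ U\in\mathcal U\Big\}.$$

*Each pair $(Q,\varphi^Q)$ is the profile of a travelling wave (7).*

*(c) A travelling wave with these data is a ground state if and only if both of the following hold:*

- *its nonzero components have levels $\lambda_{b_j}(\theta_j)$, for some ordering of equal masses;*
- *$\chi_n\le2c$ at every closed gap $n\le d$.*

### 5.4. Orbital stability

Suppose that the initial data of a sequence of solutions approach $\mathcal G$, while at some times $t_k$ the solutions are at distance at least $\varepsilon$ from $\mathcal G$. The set $\mathcal G$ is compact and the conserved quantities are continuous on $X$. By Lemma 1, the states at the times $t_k$ therefore satisfy (22). A subsequence converges to a point of $\mathcal G$, a contradiction. This proves:

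**Theorem 3.** *Under the assumptions of Theorem 2, for every $\varepsilon>0$ there is $\delta>0$ such that every solution of (1) satisfies*

$$\operatorname{dist}_X\big((q,\psi)(0),\mathcal G\big)<\delta\quad\Longrightarrow\quad\sup_t\operatorname{dist}_X\big((q,\psi)(t),\mathcal G\big)<\varepsilon .$$

The perturbation is arbitrary in $X$. It may change the masses and the mean of $q$, and it may populate empty components.

## 6. Elliptic waves and waves of higher genus

We use Ince's theorem [23, 27]. For $\kappa=2K(k)$, with $K$ the complete elliptic integral, the Lamé potential $n(n+1)\kappa^2k^2\,\mathrm{sn}^2(\kappa x,k)$ has exactly its first $n$ gaps open.

### 6.1. Elliptic profiles

Suppose that no two nonzero components share a multiplier, so that $d=1$. Choose $\theta_j\in[-\pi,\pi]$. Evaluating (27) at $Q=0$ shows that the ground states are plane waves exactly when

$$\sum_{m_j>0}\frac{m_j}{\pi^2-\theta_j^2}\le2c .$$

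Otherwise $\mathcal T$ is a circle, and it consists of the translates of one potential. In both cases $\mathcal G$ is a single orbit of translations and phase rotations.

Now take any travelling wave whose potential $Q$ is nonconstant with minimal period one, and whose nonzero densities have the form

$$\rho_j=m_j-\alpha_jQ,\qquad \alpha_j>0.\tag{29}$$

This includes the $\mathrm{cn}^2$ and $\mathrm{dn}^2$ solutions of [1, Section 3.1]. It also includes the solutions of [1, Section 3.2] with unequal levels and both coefficients $b_i$ of that paper positive.

Substituting (29) in (9) gives

$$Q'''=6QQ'-4\nu Q',\qquad \nu=E_j+\frac{m_j}{2\alpha_j},$$

where $\nu$ must be the same for all $j$. Up to a translation and a constant, $Q$ is thus the Lamé potential with $n=1$. Only its first gap is open.

The function $Q+2(\lambda-\nu)$ solves (9) for every $\lambda$, so (10) gives $\nu=\nu_1$. Hence $E_j<\nu_1$, and all levels lie in the first band. Components with equal multipliers are then proportional, and a unitary rotation leaves only one of them nonzero. After this rotation $d=1$, and Theorem 2(c) applies.

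**Corollary 1.** *Every travelling wave of the form (29), with $v>0$ and $\sigma v<1$, is a ground state on its minimal period, after this rotation. It is orbitally stable in $X$ modulo translations and phase rotations of the rotated components.*

### 6.2. Waves of genus $N$

Let $Q\in L_0^2$ be any potential with exactly its first $N$ gaps open. Fix $\theta$ and put $E_j=\lambda_j(\theta)$ for $1\le j\le N$. Define the $m_j$ by

$$2c\prod_{n=1}^N\frac{\lambda-\nu_n}{\lambda-E_n}=2c-\sum_{j=1}^N\frac{m_j}{\lambda-E_j}.\tag{30}$$

They are positive, because $E_1<\nu_1<E_2<\dots<E_N<\nu_N$.

To order them, multiply the left side of (30) by $(2\cos\theta-\Delta)/\Delta'$ and call the product $h$. It is regular and nonzero for $\lambda<\lambda_{N+1}(\theta)$, and $h(E_j)=m_j$. On this interval, (5) gives

$$\frac{h'}{h}=\sum_{n>N}\Big(\frac1{\nu_n-\lambda}-\frac1{\lambda_n(\theta)-\lambda}\Big)<0 .$$

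Here we used that $\lambda_n(\theta)\le\nu_n$, and that equality cannot hold for two consecutive $n$. Thus $m_1>\dots>m_N>0$.

For the multipliers $z_j=e^{i(\theta+v/2)}$ we therefore have $b_j=j$ and $d=N$. By (30), $\chi_n=2c$ for $n\le N$, and (26) completes the verification of (27).

**Corollary 2.** *Let $Q\in L_0^2$ have exactly its first $N$ gaps open. For every $\theta$, and every $v>0$ with $\sigma v<1$, the function $\frac cvQ$ is the long wave of an $N$-component ground state with masses (30). The corresponding $N$-dimensional torus is stable in the sense of Theorem 3.*

The bound $\dim\mathcal T\le N$ is therefore attained.

For example, take $N=2$, $\theta=\pi$, $\kappa=2K(k)$ and

$$\varphi_1=\kappa\sqrt{6c}\,(\mathrm{cn}\,\mathrm{dn})(\kappa x,k),\qquad \varphi_2=\kappa\sqrt{6c}\,(\mathrm{sn}\,\mathrm{dn})(\kappa x,k).$$

Then $\rho=6c\kappa^2\mathrm{dn}^2$, so $Q=(\bar\rho-\rho)/c$ is the mean-zero Lamé potential with $n=2$. The functions $\varphi_1,\varphi_2$ are its two lowest antiperiodic eigenfunctions. The gap equations (11) force the masses to be those of (30), so this wave is a ground state for every $0<k<1$. Its densities are quadratic in $\mathrm{sn}^2$ and lie outside the ansatz of [1].

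## 7. Conclusions and remarks

The periodic ground states of the $N$-component ZYO system have been determined for all masses and multipliers. They form one isospectral torus up to unitary symmetry, are recognized by condition (27), and are nonlinearly stable. Only the spectral theory of Hill's operator was used, so the results hold with the cubic term as well.

By (23) and (24), Theorem 2 also describes two related problems. It gives all minimizers of the focusing Manakov energy $\int(|\varphi_x|^2-\rho^2/2c)$ on a ring at fixed Gram matrix. It also shows that the Peierls–Fröhlich functional $F$ on a finite ring has a unique minimizing spectrum for any nonincreasing, finitely supported occupation numbers.

The stability statement has three limits. It concerns perturbations with the same period and multipliers. When $\dim\mathcal T\ge2$, the stable set is the whole torus, which is larger than one translation orbit. Finally, the criterion of Theorem 2(c) is necessary and sufficient for minimality, but it is only shown to be sufficient for stability. Waves that violate it, and waves of negative speed, are not decided here.

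## References

1. A. Visinescu, D. Grecu, R. Fedele, S. De Nicola, Periodic and solitary wave solutions of two component Zakharov–Yajima–Oikawa system, using Madelung's approach, *SIGMA* 7 (2011), 041.
2. V.E. Zakharov, Collapse of Langmuir waves, *Sov. Phys. JETP* 35 (1972), 908.
3. N. Yajima, M. Oikawa, Formation and interaction of sonic-Langmuir solitons, *Prog. Theor. Phys.* 56 (1976), 1719.
4. D.J. Benney, A general theory for interactions between short and long waves, *Stud. Appl. Math.* 56 (1977), 81.
5. Yu.S. Kivshar, Stable vector solitons composed of bright and dark pulses, *Opt. Lett.* 17 (1992), 1322.
6. T. Kanna, K. Sakkaravarthi, K. Tamilselvan, General multicomponent Yajima–Oikawa system: Painlevé analysis, soliton solutions, and energy-sharing collisions, arXiv:1401.1579.
7. S. Stalin, R. Ramakrishnan, M. Lakshmanan, Dynamics of nondegenerate solitons in long-wave short-wave resonance interaction system, arXiv:2108.13736.
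8. P.L. Christiansen, J.C. Eilbeck, V.Z. Enolskii, N.A. Kostov, Quasi-periodic and periodic solutions for systems of coupled nonlinear Schrödinger equations, arXiv:solv-int/9904017.
9. Y. Guo, Y. Luo, J. Wei, Complete classification and nondegeneracy of $N$-component cubic nonlinear Schrödinger system in $\mathbb R$, arXiv:2606.16544.
10. J. Angulo, A.J. Corcho, S. Hakkaev, Well-posedness and stability in the periodic case for the Benney system, arXiv:1009.0944.
11. S. Hakkaev, M. Stanislavova, A. Stefanov, On the stability of the periodic waves for the Benney system, arXiv:2204.01628.
12. S. Gustafson, S. Le Coz, T.-P. Tsai, Stability of periodic waves of 1D cubic nonlinear Schrödinger equations, arXiv:1606.04215.
13. F. Natali, G.E. Bittencourt Moraes, Spectral stability of multiple periodic waves for the Schrödinger system with cubic nonlinearity, arXiv:2212.07694.
14. E.D. Belokolos, Peierls–Fröhlich problem and potentials with finite number of gaps. I, *Theor. Math. Phys.* 45 (1980).
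15. I.M. Krichever, The Peierls model, *Funktsional. Anal. i Prilozhen.* 16 (1982), no. 4, 10–26.
16. R.L. Frank, D. Gontier, M. Lewin, The periodic Lieb–Thirring inequality, arXiv:2010.02981.
17. P.G. Grinevich, M.U. Schmidt, Period preserving nonisospectral flows and the moduli space of periodic solutions of soliton equations, *Physica D* 87 (1995), 73.
18. R.F. Bikbaev, S.B. Kuksin, On the parametrization of finite-gap solutions by frequency and wavenumber vectors and a theorem of I. Krichever, *Lett. Math. Phys.* 28 (1993), 115.
19. E. Korotyaev, S. Kuksin, KdV Hamiltonian as function of actions, arXiv:1110.4475.
20. T. Kappeler, A. Maspero, J.-C. Molnar, P. Topalov, On the convexity of the KdV Hamiltonian, arXiv:1502.05857.
21. G. Huang, Long-time stability of KdV actions near finite-gap tori under Hamiltonian perturbations, arXiv:2610.34601.
22. T. Cazenave, P.-L. Lions, Orbital stability of standing waves for some nonlinear Schrödinger equations, *Comm. Math. Phys.* 85 (1982), 549.
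23. W. Magnus, S. Winkler, *Hill's Equation*, Interscience, 1966.
24. V.A. Marchenko, I.V. Ostrovskii, A characterization of the spectrum of the Hill operator, *Math. USSR Sb.* 26 (1975), 493.
25. T. Kappeler, J. Pöschel, *KdV & KAM*, Springer, 2003.
26. K. Fan, On a theorem of Weyl concerning eigenvalues of linear transformations I, *Proc. Natl. Acad. Sci. USA* 35 (1949), 652.
27. E.L. Ince, Further investigations into the periodic Lamé functions, *Proc. Roy. Soc. Edinburgh* 60 (1940), 83.
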